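\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\ga}{\mathfrak a}
\newcommand{\mc}{\mathcal}
\newcommand{\on}{\operatorname}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Coinvariants at colliding points]{The Verlinde rule for $\widehat{\mathfrak{sl}}_n$ and $\widehat{\mathfrak{sp}}_{2n}$ coinvariants at colliding points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the coinvariants of integrable $\widehat{\mathfrak{sl}}_n$ and $\widehat{\mathfrak{sp}}_{2n}$ modules keep their Verlinde dimension when any number of marked points collide. This answers a question of Feigin and Loktev in types $A$ and $C$, and leads to bosonic character formulas. The statement fails for $E_6$, $E_7$ and $E_8$.
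\end{abstract}

\maketitle

\section{Introduction}
Let $\g$ be a simple Lie algebra with highest root $\theta$, $(\theta,\theta)=2$, and let $k$ be a positive integer. Write $\mc P_k$ for the set of dominant weights $\lambda$ with $(\lambda,\theta)\le k$. Let $L=L_\lambda$ be the irreducible integrable $\widehat\g$ module of level $k$ whose degree zero part is the irreducible $\g$ module $V_\lambda$. As in \cite{JMM}, the elements $x_i=x\otimes t^i$ with $i<0$ annihilate $V_\lambda$. For a subalgebra $\s\subset\g$ and a monic polynomial $P(t)$ of degree $N$, we consider the space of coinvariants
$$
L/\ga_PL,\qquad \ga_P=\s[t]+P\g[t].
$$
If the roots $z_1,\dots,z_N$ of $P$ are distinct, the theory of conformal blocks \cite{TUY} gives a decomposition into products of evaluation modules,
\begin{equation}\label{blocks}
L/P\g[t]L\simeq\bigoplus_{\mu_1,\dots,\mu_N\in\mc P_k}
\bigl([\mu_1]\cdots[\mu_N]:[\lambda]\bigr)\,
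V_{\mu_1}(z_1)\otimes\dots\otimes V_{\mu_N}(z_N),
\end{equation}
see \cite{FJKLM} and Theorem 3.1 in \cite{Fe}. Here $(a:[\lambda])$ is the coefficient of $[\lambda]$ in an element $a$ of the level $k$ Verlinde algebra. Hence
\begin{equation}\label{ver}
\dim L/\ga_PL=\Bigl(\bigl(\textstyle\sum_{\mu\in\mc P_k}\dim(V_\mu/\s V_\mu)\,[\mu]\bigr)^N:[\lambda]\Bigr).
\end{equation}

The space is graded when $P=t^N$, but then the theory of conformal blocks gives only a lower bound for its dimension. Feigin and Loktev \cite{FL} raised the question whether the dimension is preserved when the points collide. A positive answer is what makes the character a $q$-analog of the Verlinde number. For $\mathfrak{sl}_2$ it was obtained by combinatorial methods in \cite{FKLMM1} ($\s=0$) and \cite{FKLMM2} ($\s=\C e$). The characters were computed in fermionic form in \cite{FKLMM3}, \cite{FJLM}, and, for $\s=\C e$ and $N=\infty$, in bosonic form in \cite{JMM}.

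In higher rank, the results we know of concern $N=2$, $\lambda=0$, $\s=0$. There \eqref{ver} says that Zhu's algebra and the $C_2$-algebra have equal dimensions. This holds for $\mathfrak{sl}_n$ \cite{FFL} and for $\mathfrak{sp}_{2n}$ \cite{FeLi}. Among simply laced algebras at level one it fails only for $E_8$ \cite{GG}.

Let $E$ be the defining representation of $\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$. Let $F\subset E$ be a subspace of dimension $m$, and let $\s$ be the annihilator of $F$. We treat three cases:
\begin{itemize}
\item[(A)] $\g=\mathfrak{sl}_n$ and $F=E$, so that $\ga_P=P\g[t]$;
\item[(C)] $\g=\mathfrak{sp}_{2n}$ and $F=E$, so that $\ga_P=P\g[t]$;
\item[(A$'$)] $\g=\mathfrak{sl}_n$ and $0<m<n$.
\end{itemize}
For $n=2$ and $N\to\infty$, the last case gives the spaces of \cite{JMM}. Our main result, Theorem \ref{main}, is that {\em in all three cases formula \eqref{ver} holds for every monic polynomial $P$}. The rank, the level, the weight $\lambda$ and the degree $N$ are arbitrary. In cases (A) and (C) it follows that the Verlinde rule holds for arbitrary effective divisors on curves of any genus (Corollary \ref{genus}).

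We do not construct bases. Instead we show that every linear functional on $L/\ga_{t^N}L$ can be deformed as the points move apart. Such a functional gives a homomorphism from $L$ to functions on a space of jets. We compactify this space by chains of lattices, and prove that the functions in the image are sections of the $k$-th power of the determinant bundle. The obstruction to deformation then lies in the Lie algebra cohomology of $\g[t]$ with coefficients in $L^*$ tensored with a space of sections. In Theorem \ref{vanishing} we show that such cohomology vanishes under a numerical condition. For our compactification the condition is $\kappa<2h^\vee$, where the anticanonical bundle is the $\kappa$-th power of the determinant bundle and $h^\vee$ is the dual Coxeter number. It reads $2n+1<2n+2$ in case (C) and $n+m<2n$ in case (A$'$). Case (A) is on the borderline and requires a resolution of singularities.

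Several ingredients come from earlier work. The passage to the larger space $E\oplus F$ appears in \cite{FJLM}, \cite{FFL}, \cite{FeLi}. Chains of lattices form convolution varieties, whose relation to fusion products is described in \cite{Du}. The vanishing theorem combines Teleman's Nakano identity \cite{T}, \cite{FGT} with Berndtsson's method \cite{B} of deriving positivity from H\"ormander's estimate.

In Section \ref{exc} we show that \eqref{ver} fails at $N=3$ for $E_6$ and $E_7$ as well as for $E_8$. We do not settle types $B$, $D$, $F$, $G$. In Section \ref{formula} we derive a bosonic formula for the character in cases (C) and (A$'$). In case (A) with $n\ge3$ we obtain the dimension, but no closed formula for the character.

\section{Matrix elements}
The first lemma holds for any $\g$ and $\s$.

\begin{lemma}\label{free}
Suppose that $\dim L/\ga_{t^N}L$ does not exceed the RHS of \eqref{ver}. Then the spaces $L/\ga_PL$ are the fibers of a free module over the ring of polynomials in the coefficients of $P$. In particular, \eqref{ver} holds for all $P$.
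\end{lemma}
\begin{proof}
Let $P=t^N+p_1t^{N-1}+\dots+p_N$, where $p_i$ is an indeterminate of degree $i$. The $\ga_P$-coinvariants of $L\otimes\C[p]$ form a non-negatively graded $\C[p]$ module with the required fibers. By Nakayama's lemma it has $\dim L/\ga_{t^N}L$ generators. Its generic rank is the RHS of \eqref{ver}. Hence it is free.
\end{proof}

Let $G$ be the simply connected group of $\g$, and set $G_N=G(\C[t]/t^N)$. Put $X=G$ in cases (A), (C), and $X=\on{Hom}(F,E)$ in case (A$'$). Let $o\in X$ be the inclusion of $F$ in $E$. The group $G_N$ acts on
$$
X_0=X(\C[t]/t^N)
$$
by left multiplication. The stabilizer of $o$ is connected, with Lie algebra $\s[t]/t^N$. The orbit of $o$ is all of $X_0$ in cases (A), (C). In case (A$'$) its complement has codimension $n-m+1\ge2$.

Let $\xi$ be a homogeneous linear functional on $L/\ga_{t^N}L$. It factors through a finite-dimensional graded quotient of $L/t^N\g[t]L$, and this quotient is a $G_N$ module. Therefore the formula
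$$
\Phi_\xi(v)(g\,o)=\xi(g^{-1}v),\qquad v\in L,\quad g\in G_N,
$$
defines a homogeneous $\g[t]$ homomorphism $\Phi_\xi:L\to\C[X_0]$. We call the functions $\Phi_\xi(v)$ {\em matrix elements}.

Let $e$ be a highest root vector, and set $e_+(z)=\sum_{i\ge0}e_iz^{-i-1}$.

\begin{lemma}\label{integrable}
On $L/t^N\g[t]L$, the operator $z^{N\min(j,k)}e_+(z)^j$ is a polynomial in $z$.
\end{lemma}
\begin{proof}
For $j\le k$ this is clear. Let $e_-(z)=\sum_{i<0}e_iz^{-i-1}$. It commutes with $e_+(z)$ and maps $L$ to $L[z]$. By integrability, $(e_+(z)+e_-(z))^{k+1}=0$ on $L$, see \cite{LP}. Hence $e_+(z)^j$ is a linear combination of the operators $e_+(z)^ie_-(z)^{j-i}$ with $i\le k$.
\end{proof}

\section{A vanishing theorem}
In this section $\g$ is any simple Lie algebra. Let $x\mapsto x^*$ be the antilinear anti-involution of $\g$ defined by a compact form. We extend it to $\g[t,t^{-1}]$ by $(x_i)^*=(x^*)_{-i}$. On $\n=t\g[t]$ we use the hermitian product $\la x_i,y_j\ra=i\delta_{ij}(x,y^*)$. Hermitian products are linear in the first argument, and duals are graded duals.

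A {\em finite module} is a finite-dimensional graded $\g[t]$ module. We call a finite module $M$ {\em acyclic} if the relative Lie algebra cochain complex
$$
C^p(M)=(\Lambda^p\n^*\otimes L^*\otimes M)^\g
$$
has no cohomology for $p>0$. Its $H^0$ is spanned by the homogeneous $\g[t]$ homomorphisms $L\to M$. The functors $C^p$ are exact.

A {\em hermitian module} is a graded $\g[t]$ module with a positive definite hermitian product, whose homogeneous components are finite-dimensional and orthogonal, and whose action $J$ satisfies $J_{x^*}=J_x^\dagger$ for $x\in\g$. For $x\in\n$ we define $J_{x^*}$ by the same formula. The {\em curvature} is
$$
\Theta(x,y)=[J_x,J_{y^*}]-J_{[x,y^*]},\qquad x,y\in\n,
$$
where $[x,y^*]$ is taken in $\g[t,t^{-1}]$. It is additive in tensor products. We say that the module has {\em level} $\ell$ if $\Theta(x,y)=\ell\la x,y\ra$. For example, $L^*$ with its contravariant form has level $k$. We write $\Theta\ge-c$ if
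\begin{equation}\label{curv}
\sum_{\alpha,\beta}\la\Theta(x_\beta,x_\alpha)u_\alpha,u_\beta\ra\ \ge\
-c\sum_{\alpha,\beta}\la x_\beta,x_\alpha\ra\la u_\alpha,u_\beta\ra
\end{equation}
for all finite families of elements $x_\alpha\in\n$ and vectors $u_\alpha$.

The next lemma follows from the Nakano identity of \cite{T}, \cite{FGT}. We include the computation, since the exact constant matters.

\begin{lemma}\label{nakano}
A finite hermitian module $M$ with $\Theta\ge-c$ for some $c<k+2h^\vee$ is acyclic.
\end{lemma}
\begin{proof}
Make $\n$ a hermitian module by $J_{x_i}z_j=\frac{j}{i+j}[x,z]_{i+j}$ for $i\ge0$. For $l>0$, the vector $J_{y_{-l}}z_j$ then equals $[y,z]_{j-l}$ if $j>l$, and $0$ otherwise. Write $a_+=\max(a,0)$. If $\sigma=i+j-l>0$, the Jacobi identity gives
$$
\Theta(x_i,(y_{-l})^*)z_j=
\Bigl(\frac{(j-l)_+}{\sigma}-\frac{j}{i+j}\Bigr)[x,[y,z]]_\sigma+
\Bigl(\frac{(i-l)_+}{\sigma}-\frac{i}{i+j}\Bigr)[z,[y,x]]_\sigma .
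$$
If $\sigma\le 0$, the LHS is zero. Thus on $\n$ we have
\begin{equation}\label{bianchi}
\Theta(x,y)z=\Theta(z,y)x,\qquad J_xz-J_zx=[x,z]\qquad(x,y,z\in\n).
\end{equation}
We give $\Lambda\n^*\otimes L^*\otimes M$ the induced structure of a hermitian module. Let $\{x_\alpha\}$ be an orthonormal basis of $\n$, let $\iota(x)$ denote contraction, and put $\iota_\alpha=\iota(x_\alpha)$. By the second identity in \eqref{bianchi}, the differential is $d=\sum\iota_\alpha^\dagger J_{x_\alpha}$.

Take the basis $x^a_i/\sqrt i$, where $(x^a)^*=x^a$ and $(x^a,x^b)=\delta_{ab}$. Write $[x^a,x^b]=\sum f^{abc}x^c$ and $J^a_i=J_{x^a_i}$. The $f^{abc}$ are imaginary and totally antisymmetric, and $\sum_{a,b}f^{abc}\overline{f^{abc'}}=2h^\vee\delta_{cc'}$. Let $\phi\in C^p(M)$ be homogeneous, with $p>0$, and set $u^a_i=\iota(x^a_i)\phi/i$. Below, repeated indices are summed, with $i,j\ge1$. We have $d^\dagger\phi=\sum J^a_{-i}u^a_i$ and
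$$
\|d\phi\|^2=\sum\tfrac1i\|J^a_i\phi\|^2-
\sum\la J^b_ju^a_i-f^{bac}u^c_{i+j},\ J^a_iu^b_j-f^{abc'}u^{c'}_{i+j}\ra .
$$
The last sum equals
$$
\sum\la J^a_{-i}J^b_ju^a_i,u^b_j\ra+2\on{Re}S-2h^\vee\sum(i-1)\|u^a_i\|^2,
\qquad S=\sum f^{abc}\la J^b_ju^a_i,u^c_{i+j}\ra.
$$
Next,
$$
\|d^\dagger\phi\|^2-\sum\la J^a_{-i}J^b_ju^a_i,u^b_j\ra
=\sum\la\Theta(x^b_j,x^a_i)u^a_i,u^b_j\ra+\sum f^{bac}\la J^c_{j-i}u^a_i,u^b_j\ra .
$$
In the last sum the terms with $i\ne j$ add up to $2\on{Re}S$. Since $\phi$ is $\g$-invariant, $J^c_0u^a_i=\sum f^{cab}u^b_i$, so the terms with $i=j$ add up to $2h^\vee\sum\|u^a_i\|^2$. Since $\sum i\|u^a_i\|^2=p\|\phi\|^2$, we obtain
$$
\|d\phi\|^2+\|d^\dagger\phi\|^2\ge 2h^\vee p\|\phi\|^2+
\sum\la\Theta(x_\beta,x_\alpha)\iota_\alpha\phi,\iota_\beta\phi\ra .
$$
Here $\Theta$ is the curvature of $\Lambda^{p-1}\n^*\otimes L^*\otimes M$. The first factor contributes
$$
-\sum\la\iota(\Theta(x_\beta,x_\alpha)x_\gamma)\,\iota_\alpha\phi,\ \iota_\gamma\iota_\beta\phi\ra,
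$$
which is zero by the first identity in \eqref{bianchi}. The second contributes $kp\|\phi\|^2$, and the third at least $-cp\|\phi\|^2$. So there are no non-zero harmonic cochains with $p>0$. The homogeneous components of the complex are finite-dimensional, and the lemma follows.
\end{proof}

\begin{theorem}\label{vanishing}
Let $Z$ be a smooth projective variety with an action of $G_N\rtimes\C^\times$ for some $N$, where $\C^\times$ rescales $t$. Let $V$ be a finite submodule of a hermitian module of level $\ell$, and let $\psi:Z\to\mathbb P(V)$ be an equivariant morphism, generically finite onto its image. Let $\Delta$ be an invariant $\Q$-divisor with simple normal crossings and coefficients in $[0,1)$. Let $\mc N$ be an equivariant line bundle such that
$$
\mc N^{p}\simeq\psi^*\mc O(1)\otimes\mc O(p\Delta)
$$
for some integer $p>0$. If $\ell/p<k+2h^\vee$, then $M=H^0(Z,K_Z\otimes\mc N)$ is acyclic.
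\end{theorem}
\begin{proof}
By Lemma \ref{nakano}, it is enough to find a hermitian product with $\Theta\ge-\ell/p$. The group $G_N$ has no characters, so the above isomorphism is equivariant up to a character of $\C^\times$. The Fubini--Study metric induces a metric on $\mc N$, singular along $\Delta$. Two $\mc N$-valued top forms $u,v$ thus define a density $u\bar v$, which is integrable when $u,v$ are smooth. Set $\la u,v\ra=\int u\bar v$, and let $\Pi$ be the orthogonal projection onto $M$. The metric is invariant under the unit circle, so the grading of $M$ is orthogonal.

For $x\in\g[t,t^{-1}]$ let $\mu_x$ be the pull-back to $Z$ of the function $\la xy,y\ra/(p\|y\|^2)$, $y\in V\setminus0$. Then $\bar\mu_x=\mu_{x^*}$. For $x\in\g[t]$ let $\partial_x$ be the holomorphic vector field generated by $\exp(-\epsilon x)$. If $\varphi$ is a smooth function and $u,v\in M$, the integral of the pull-back of $\varphi u\bar v$ by $\exp(-\epsilon x)$ does not depend on $\epsilon$. Applying $\partial/\partial\epsilon$, we get
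\begin{equation}\label{parts}
\int \varphi\,(J_xu)\bar v=-\int(\partial_x\varphi+\mu_x\varphi)\,u\bar v .
\end{equation}
With $\varphi=1$ this gives $J_x=-\Pi\mu_x$. Hence $M$ is hermitian, and $J_x=-\Pi\mu_x$ for all $x\in\g[t,t^{-1}]$.

Put $w=\sum\mu_{x_\alpha^*}u_\alpha$. By \eqref{parts} with $\varphi=\mu_{x^*_\alpha}$, the LHS of \eqref{curv} equals
\begin{equation}\label{theta}
-\|w-\Pi w\|^2+\int\sum_{\alpha,\beta}\bigl(\mu_{[x_\beta,x^*_\alpha]}-\partial_{x_\beta}\mu_{x^*_\alpha}\bigr)u_\alpha\bar u_\beta .
\end{equation}
Fix a point outside $\Delta$, lying over a unit vector $y$. Choose a frame of $K_Z\otimes\mc N$ at this point, so that the $u_\alpha$ become numbers, and set $z=\sum u_\alpha x_\alpha^*$. Up to the density of the frame, the integrand in \eqref{theta} is $\mu_{[z^*,z]}-\partial_{z^*}\mu_z$. We have
$$
p\,\mu_{[z^*,z]}=\|zy\|^2-\|z^*y\|^2-\ell\|z^*\|^2,\qquad
-p\,\partial_{z^*}\mu_z=\|z^*y\|^2-|\la zy,y\ra|^2 .
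$$
So the integrand is
\begin{equation}\label{point}
\tfrac1p\|(zy)^\perp\|^2-\tfrac\ell p\|z^*\|^2,
\end{equation}
where $\perp$ denotes the component orthogonal to $y$.

Let $Z'\subset Z\setminus\Delta$ be a non-empty affine open set on which $\psi$ is an immersion. On $Z'$ the curvature of $\mc N$ is the K\"ahler form $\omega=\|dy^\perp\|^2/p$. At our point $\bar\partial w=\la(zy)^\perp,dy\ra/p$, hence $|\bar\partial w|_\omega^2\le\|(zy)^\perp\|^2/p$. H\"ormander's estimate for top forms on a Stein manifold (Theorem 4.1 in \cite{De}) gives $w'$ on $Z'$ with
$$
\bar\partial w'=\bar\partial w,\qquad \|w'\|^2\le\int|\bar\partial w|^2_\omega .
$$
The form $w-w'$ is holomorphic and square integrable, so it extends to an element of $M$. Thus $\|w-\Pi w\|^2$ is at most the integral of the first term of \eqref{point}. Now \eqref{theta} gives $\Theta\ge-\ell/p$.
\end{proof}

\begin{lemma}\label{embed}
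A finite module $V$ embeds in a hermitian module of level $\ell$ for every sufficiently large integer $\ell$.
\end{lemma}
\begin{proof}
The module $V^*$ is a quotient of a finite sum of modules $U(\g[t])\otimes_{U(\g)}V_\mu$ with shifted gradings. Each of these agrees with the level $\ell$ module $L_\mu$ in degrees at most $\ell-(\mu,\theta)$. So for large $\ell$ the module $V^*$ is a quotient of the corresponding sum of the $L_\mu$. It remains to dualize.
\end{proof}

\section{Chains of lattices}
We return to cases (A), (C), (A$'$). Let $r=\dim E$ and $W_0=(E\oplus F)[t]$, where the sum is external and $\g[t]$ acts only on the first summand. For $z\in\C^N$ set $P_j=\prod_{i\le j}(t-z_i)$ and $P=P_N$. Let $Y_z$ be the variety of chains of $\C[t]$ submodules $W_0\supset W_1\supset\dots\supset W_N$ such that
$$
(t-z_j)W_{j-1}\subset W_j,\qquad \dim W_{j-1}/W_j=r .
$$
In case (C) we equip $E\oplus F$ with the difference of the two symplectic forms, and require in addition that this form be divisible by $P_j$ on $W_j$. After division by $P_j$ it is then a perfect pairing on $W_j$.

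A choice of $W_j$ is a choice of an $m$-plane $U_j$ in $W_{j-1}/(t-z_j)W_{j-1}$, which must be Lagrangian in case (C). Thus the $Y_z$ form a smooth projective family of towers of Grassmannians or Lagrangian Grassmannians. Let
$$
\mc L=\det(W_0/W_N),
$$
and let $\delta$ be the section of $\mc L$ given by the determinant of $E[t]/P\to W_0/W_N$. We write $Y$ for $Y_0$. Put $\kappa=n+m$ in cases (A), (A$'$), and $\kappa=2n+1$ in case (C).

\begin{lemma}\label{tower}
\begin{enumerate}
\item $K_Y\simeq\mc L^{-\kappa}$.
\item The open set $\delta\ne0$ in $Y_z$ is $\on{Hom}(F,E)\otimes\C[t]/P$ in cases {\rm(A), (A$'$)}, and $G(\C[t]/P)$ in case {\rm(C)}.
\item There is a $G_N\rtimes\C^\times$-equivariant morphism $\psi:Y\to\mathbb P(V)$, birational onto its image, such that $\psi^*\mc O(1)\simeq\mc L$ and $V$ is a finite submodule of a hermitian module of level one.
\end{enumerate}
\end{lemma}
\begin{proof}
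(1) The bundle $\det(W_{j-1}/tW_{j-1})$ is trivial, because $tW_0/tW_{j-1}\simeq W_0/W_{j-1}$. Hence the relative anticanonical bundle of the $j$-th step is $\det(W_{j-1}/W_j)^\kappa$.

(2) We have $\delta\ne0$ if and only if $W_N$ projects onto $F[t]$. In that case each $W_j$ is the graph modulo $P_j$ of one and the same $g\in\on{Hom}(F,E)\otimes\C[t]/P$. The additional condition in case (C) says that $g$ is symplectic.

(3) Send a chain to the line $\det(W_N/t^NW_0)$ in
$$
V=\Lambda(E[t]/t^N)\otimes\Lambda(F[t]/t^N).
$$
The second factor is a trivial module. The first is a submodule of the semi-infinite wedge space of $E[t,t^{-1}]$. That space has level one, since $(x,y)=\on{tr}_E(xy)$.
\end{proof}

Let $\overline X$ be the closure of $X_0$ in $Y$. It equals $Y$ in cases (C), (A$'$), and has codimension $N$ in case (A). For a point of $Y$, let $a_j$ and $b_j$ be the dimensions of the cokernels of the projections $W_j\to F[t]$ and $W_j\to E[t]$, respectively.

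\begin{lemma}\label{codim}
The locus $a_N\ge2$ has codimension at least two in $\overline X$. In cases {\rm(A), (C)} the same holds for the locus $b_N\ge2$.
\end{lemma}
\begin{proof}
Let $F_j$ be the image of $W_j$ in $F[t]$. Then $a_j-a_{j-1}=\dim(U_j\cap K)$, where $K$ is the $r$-dimensional kernel of $W_{j-1}/tW_{j-1}\to F_{j-1}/tF_{j-1}$. In the Grassmannian, the condition $\dim(U_j\cap K)\ge d$ has codimension $d^2$. In the Lagrangian Grassmannian it has codimension at least $d(d+1)/2$, as one sees by degenerating $K$ to a Lagrangian subspace. This settles case (A$'$). It also settles case (C), where $E$ and $F$ play symmetric roles.

Consider case (A). For a non-zero alternating $n$-form $\eta$ on $\C^{2n}$, let $\Sigma_d(\eta)$ be the set of $n$-planes $U$ such that $\eta$ vanishes whenever $n-d+1$ of its arguments lie in $U$. It has codimension $d^2$ if $\eta$ is decomposable. Every $GL_{2n}$-orbit in the projective space of forms has a decomposable form in its closure, so the codimension is always at least $d^2$. The hyperplane section $\Sigma_1(\eta)$ is irreducible and determines $\eta$ up to a scalar.

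Now let $\eta$ be a non-zero $\C[t]$-multilinear alternating $n$-form on $W_0$. Its {\em order} on $W_{j-1}$ is the largest $c$ such that $t^c$ divides all its values there. Let $\bar\eta$ be the reduction of $t^{-c}\eta$ to $W_{j-1}/tW_{j-1}$. If the order on $W_j$ is at least $c+d$, then $U_j\in\Sigma_d(\bar\eta)$, because $tW_{j-1}\subset W_j$.

Let $\omega_E,\omega_F$ be the pull-backs of the determinant under the two projections, and put $\omega=\omega_E-\omega_F$. The order of $\omega_F$ on $W_j$ is $a_j$. Denote the order of $\omega$ on $W_j$ by $d_1+\dots+d_j$. On $X_0$, and hence on $\overline X$, we have
$$
d_1+\dots+d_j\ge j\qquad(1\le j\le N).
$$
The chains with given $d_1,\dots,d_N$ form a set of codimension at least $\sum d_j^2$ in $Y$. Unless all $d_j$ equal $1$, some $d_j$ is at least $2$, and then $\sum d_j^2\ge N+2$.

It remains to consider chains with all $d_j=1$ and $\max(a_N,b_N)\ge2$. Let $j$ be the first index with $\max(a_j,b_j)\ge2$. By symmetry we may assume $a_j\ge2$. Let $i\le j$. Since $b_{i-1}\le1$, there are $n-1$ vectors in $W_{i-1}$ whose $E$-components are independent modulo $t$. Adjoin to them a suitable vector of $t^{i-1}E\subset W_{i-1}$. On the resulting $n$-tuple, $\omega_F$ vanishes and $\omega$ has order exactly $i-1$. So the forms $\bar\omega$ and $\bar\omega_F$ on $W_{i-1}/tW_{i-1}$ are not proportional.

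Therefore the $i$-th step imposes a condition of codimension at least $2$ if $a_i-a_{i-1}=1$, and at least $4$ if $a_i-a_{i-1}\ge2$. Every other step imposes codimension at least $1$. The total is again at least $N+2$.
\end{proof}

\section{Poles of matrix elements}

\begin{lemma}\label{poles}
For every matrix element $f$, the section $f\delta^k$ of $\mc L^k$ is regular on the normalization of $\overline X$.
\end{lemma}
\begin{proof}
Let $R$ be the local ring of a prime divisor of the normalization on which $\delta$ vanishes. Let $\mathbb K$ be its field of fractions and $\on{ord}$ its valuation. Set $\mc O=R[t]/t^N$. Let $g\in X(\mathbb K[t]/t^N)$ be the generic point of $X_0$. Over $R$, the module $W_N/t^NW_0$ is the intersection of the graph of $g$ with $E_{\mc O}\oplus F_{\mc O}$. The cokernel of its projection to $F_{\mc O}$ is isomorphic to
$$
T=(E_{\mc O}+gF_{\mc O})/E_{\mc O},
$$
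and has length $\nu=\on{ord}\delta>0$. We have to show that $\on{ord}f(g)\ge-k\nu$.

By Lemma \ref{codim}, $T$ is a cyclic $R$ module. So it is killed by $t-\pi$ for some $\pi\in R$, which we may take to be non-zero. We will use the following consequence of division with remainder: if $(t-\pi)w$ lies in a free $\mc O$ module, then
\begin{equation}\label{divide}
w=w'+\frac{\beta}{t-\pi}\,u,
\end{equation}
where $w',u$ lie in that module, $u$ is part of a basis, and $\beta\in R$.

We claim that
\begin{equation}\label{transv}
g=(1+a\,u\otimes\varphi)\,g',\qquad T\simeq(\mc O+\mc Oa)/\mc O,
\end{equation}
where $a\in\mathbb K[t]/t^N$ and $g'\in G(\mc O)o$. Here $u\in E_{\mc O}$ and $\varphi\in E_{\mc O}^*$ are parts of bases, and $u\otimes\varphi\in\g\otimes\mc O$.

In case (A$'$), choose a basis $y_1,\dots,y_m$ of $F\otimes R$ such that $gy_i\in E_{\mc O}$ for $i\ge2$. Write $gy_1$ in the form \eqref{divide}. The connected group of translations $g\mapsto g+g_1$, $g_1\in\on{Hom}(F,E)$, acts on $Y$ and preserves each component of $\delta=0$. So a translation changes neither $T$ nor $\on{ord}f(g)$. Since $m<n$, after a general translation the vectors $u,w',gy_2,\dots,gy_m$ form part of a basis. Let $\varphi$ take the value $1$ on $w'$ and $0$ on the others. Let $g'$ send $y_1$ to $w'$ and $y_i$ to $gy_i$ for $i\ge2$. Then \eqref{transv} holds.

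In cases (A) and (C), Lemma \ref{codim} shows that both projections of $W_N$ have rank at least $r-1$ over the residue field of $\mc O$. Taking $r-1$ general elements of $W_N$, we see that $g$ maps a direct summand $F'\subset F_{\mc O}$ of corank one isomorphically onto a direct summand $\ker\varphi\subset E_{\mc O}$. This map extends to some $g'\in G(\mc O)$. In case (A) this is clear. In case (C), write $F'$ as the sum of its radical and a non-degenerate summand, and extend the map on the rank two orthogonal complement of the latter. Now $gg'^{-1}=1+w\otimes\varphi$ with $\varphi(w)=0$ and $(t-\pi)w\in E_{\mc O}$. In case (C) this element is symplectic, so $w$ is a multiple of the vector $u$ dual to $\varphi$. In case (A), apply \eqref{divide} in $\ker\varphi$ and absorb $1+w'\otimes\varphi$ into $g'$. The claim is proved.

The element $u\otimes\varphi$ is conjugate under $G(\mc O)$ to a multiple of $e$ by a unit. Absorb the unit into $a$, apply \eqref{divide} to $a$, and absorb the integral part into $g'$. We get
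$$
g=h\exp\Bigl(\frac{\beta e}{t-\pi}\Bigr)h'\,o,\qquad h,h'\in G(\mc O),\quad\beta\in R .
$$
Since $(t-\pi)^{-1}=-\sum_{i<N}t^i\pi^{-i-1}$, we have $\nu=N\on{ord}\pi-\on{ord}\beta$. For $f=\Phi_\xi(v)$,
$$
f(g)=\sum_{j\ge0}\frac{\beta^j}{j!}\,\xi\bigl(h'^{-1}e_+(\pi)^jh^{-1}v\bigr).
$$
By Lemma \ref{integrable}, the $j$-th term has order at least
$j\on{ord}\beta-N\min(j,k)\on{ord}\pi\ge-k\nu$.
\end{proof}

\section{The collision of points}
Fix distinct numbers $\zeta_1,\dots,\zeta_N$ and set $P^s=\prod(t-s\zeta_j)$. Let $\mc X\subset\mc Y$ be the families over the $s$-line with fibers $X(\C[t]/P^s)\subset Y_{s\zeta}$. The ring $\C[\mc X]$ is a graded $\g[t]$ module, with $\deg s=1$.

\begin{lemma}\label{filtration}
There are graded $\g[t]$ submodules $\C[\mc X]\supset B^0\supset B^1\supset\cdots$ with the following properties.
\begin{enumerate}
\item Each $B^{j-1}/B^{j}$ is finite and acyclic.
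\item In each degree, $B^j$ vanishes for large $j$.
\item The restriction map $B^0\to\C[X_0]$ has kernel $B^1$, and its image contains all matrix elements.
\end{enumerate}
\end{lemma}
\begin{proof}
We use the Kawamata--Viehweg theorem in the following form (Theorem 1-2-3 in \cite{KMM}). Let a smooth variety be projective over an affine one. Let $D$ be a relatively nef and big $\Q$-divisor whose fractional part has simple normal crossings. Then $H^1(K+\lceil D\rceil)=0$.

{\em Cases} (C) {\em and} (A$'$). Embed $H^0(\mc Y,\mc L^k)$ in $\C[\mc X]$ by dividing by $\delta^k$, and set $B^j=s^jH^0(\mc Y,\mc L^k)$. By Lemma \ref{tower}, $H^1(Y,\mc L^k)=0$. So every quotient $B^{j-1}/B^j$ is, up to a shift of grading,
$$
H^0(Y,\mc L^k)\simeq H^0(Y,K_Y\otimes\mc L^{k+\kappa}).
$$
Since $\kappa<2h^\vee$, it is acyclic by Theorem \ref{vanishing}, applied to $V^{\otimes(k+\kappa)}$. Property (2) holds because $B^0$ is a finitely generated graded $\C[s]$ module. Property (3) follows from Lemma \ref{poles}.

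{\em Case} (A). Now $\mc X$ is a smooth group scheme over the line, and it acts on its closure in $\mc Y$. Apply functorial resolution and principalization (Theorems 3.35 and 3.36 in \cite{K}) to this closure and to the divisor $s\delta=0$. We get a smooth variety $\mc Z\supset\mc X$, projective over the line, on which $s\delta=0$ is a simple normal crossings divisor $\bigcup Z_i$. The construction commutes with smooth morphisms, so the actions of $\mc X$ and $\C^\times$ lift to $\mc Z$. They preserve each $Z_i$, by connectedness. Let $Z_0$ be the closure of $X_0$. Write $\on{div}s=\sum s_iZ_i$ and $I=\{i\mid s_i>0\}$. We have $s_0=1$.

The complement of the principal divisor $X_0$ in $\mc X$ is $G^N\times\C^\times$, so $\on{Pic}\mc X=0$. Hence there is a very ample divisor $A=\sum\alpha_iZ_i$ with $\alpha_0=0$. Perturbing a large multiple of it, we may assume that $\alpha_is_j\ne\alpha_js_i$ for distinct $i,j\in I$. By Lemma \ref{embed}, the finite modules $V_i=H^0(Z_i,A)^*$, $i\in I$, embed in hermitian modules of some level $\ell$. Choose a small rational $\epsilon'>0$, and then a much smaller rational $\epsilon>0$, so that the ample $\Q$-divisor
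$$
D=(k+2n-\epsilon')\on{div}\delta+\epsilon A=\sum\tau_iZ_i
$$
satisfies
\begin{equation}\label{choice}
\lceil D\rceil\ge(k+2n)\on{div}\delta,\qquad \epsilon\ell<\epsilon',\qquad
\tau_is_j-\tau_js_i\notin\Z\quad(i\ne j\text{ in }I).
\end{equation}
Note that $\tau_0=0$. Let $\Omega$ be the product of $ds$ and a nowhere vanishing left invariant relative volume form on $\mc X$. For rational $\eta>0$ put
$$
D_\eta=\lceil D-\eta\on{div}s\rceil,\qquad
B(\eta)=\{f\in\C(\mc X)\mid\on{div}(f\Omega)+D_\eta\ge0\}.
$$
This is a graded $\g[t]$ submodule of $\C[\mc X]$, finitely generated over $\C[s]$, and $B(\eta+1)=sB(\eta)$.

Let $1=\eta_1<\eta_2<\cdots$ be the numbers $\eta\ge1$ for which $\tau_i-\eta s_i\in\Z$ for some $i\in I$. By \eqref{choice}, the index $i$ is unique for each $\eta_j$. For $\eta_1$ it is $0$. Take $\eta_0$ slightly less than $1$, and set $B^j=B(\eta_j)$. Property (2) is clear.

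We have $D_{\eta_{j-1}}=D_{\eta_j}+Z_i$, where $i$ is the index attached to $\eta_j$. Since $H^1(\mc Z,K_{\mc Z}+D_{\eta_j})=0$, adjunction gives
\begin{equation}\label{piece}
B^{j-1}/B^j\simeq H^0(Z_i,K_{Z_i}\otimes\mc N),\qquad \mc N=\mc O(D_{\eta_j})|_{Z_i}.
\end{equation}
The bundle $\mc N$ is $\Q$-linearly equivalent to $(k+2n-\epsilon')\mc L+\epsilon A+\Delta$. Here $\Delta$ is the restriction of $D_{\eta_j}-D+\eta_j\on{div}s$, which does not contain $Z_i$ and has coefficients in $[0,1)$. For sufficiently divisible $p$, apply Theorem \ref{vanishing} to the embedding
$$
Z_i\to\mathbb P\bigl(V^{\otimes p(k+2n-\epsilon')}\otimes V_i^{\otimes p\epsilon}\bigr).
$$
Since $k+2n-\epsilon'+\epsilon\ell<k+2h^\vee$, we obtain (1).

For $j=1$, the isomorphism \eqref{piece} is given by the residue of $f\Omega/s$. So the restriction map $B^0\to\C[X_0]$ has kernel $B^1$. Its image consists of all $f$ such that
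$$
\on{div}(f\Omega_0)+\lceil D\rceil|_{Z_0}\ge0,
$$
where $\Omega_0$ is the invariant volume form on $X_0$. For a matrix element $f$, the section $f\delta^k$ is regular on $Z_0$ by Lemma \ref{poles}. In view of \eqref{choice}, it remains to show that $\delta^{2n}\Omega_0$ is regular on $Z_0$.

Let $dg$ be the translation invariant volume form on $\on{End}(E)\otimes\C[t]/t^N$. By Lemma \ref{tower}, $\delta^{2n}dg$ extends to a trivialization of $K_Y\otimes\mc L^{2n}$. Pull it back by the morphism
$$
(\C[t]/t^N)^\times\times Z_0\to Y,\qquad (u,y)\mapsto\on{diag}(u,1,\dots,1)\,y,
$$
and restrict it to $u=1$. We get a regular section of $K_{Z_0}\otimes\mc L^{2n}$. It has no zeros on $X_0$, since the morphism is an open embedding over $X_0$. All units on $X_0$ are constant, so this section is a non-zero constant multiple of $\delta^{2n}\Omega_0$.
\end{proof}

\begin{theorem}\label{main}
In cases {\rm(A), (C), (A$'$)}, formula \eqref{ver} holds for all $k$, all $\lambda\in\mc P_k$, all $N\ge1$ and all monic polynomials $P$ of degree $N$. The spaces $L/\ga_PL$ form a vector bundle over the space of such polynomials. For every $P$, the associated graded space of $L/\ga_PL$ with respect to the filtration by degree is $L/\ga_{t^N}L$.
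\end{theorem}
\begin{proof}
Let $\xi_1,\dots,\xi_d$ be linearly independent homogeneous functionals on $L/\ga_{t^N}L$. By Lemma \ref{filtration}(3), $\Phi_{\xi_i}$ is a homomorphism $L\to B^0/B^1$. By (1) and the long exact sequence of cohomology, it lifts successively to homogeneous homomorphisms $L\to B^0/B^j$. By (2), these define a homomorphism $L\to B^0\subset\C[\mc X]$.

Evaluation along the constant section $o$ gives a linear map $\tilde\xi_i:L\to\C[s]$. At each value of $s$ it vanishes on $\ga_{P^s}L$, and at $s=0$ it equals $\xi_i$. The $\tilde\xi_i$ remain linearly independent at some $s\ne0$. There $P^s$ has distinct roots, so $d$ does not exceed the RHS of \eqref{ver}. Now Lemma \ref{free} gives the first two statements. Finally, the natural surjection $L/\ga_{t^N}L\to\on{gr}(L/\ga_PL)$ is an isomorphism because the dimensions agree.
\end{proof}

Let $C$ be a smooth projective curve, and let $t^{-1}$ be a local coordinate at a point $p\in C$. For an effective divisor $D$ on $C\setminus p$, the Lie algebra $\g(-D)=\g\otimes H^0(C\setminus p,\mc O(-D))$ acts on $L$.

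\begin{corollary}\label{genus}
For $\g=\mathfrak{sl}_n$ or $\mathfrak{sp}_{2n}$, the dimension of $L/\g(-D)L$ is the same for all effective divisors $D$ of a given degree.
\end{corollary}
\begin{proof}
Let $D=\sum N_ip_i$ with distinct $p_i$, and let $t_i$ be a local coordinate at $p_i$. Let $U_i$ be the level $k$ module induced from the trivial module of $t_i^{N_i}\g[[t_i]]$. By Frobenius reciprocity, $L/\g(-D)L$ is the space of conformal coinvariants of $L\otimes\bigotimes U_i$.

Take a functional on this space, and a conjugate $e'$ of $e$. Inserting $e'(z)^{k+1}$ at the various marked points gives the expansions of a single meromorphic $(k+1)$-differential on $C$. The expansion at $p$ is zero, so all of them are. Hence $U_i$ may be replaced by its largest quotient on which all the fields $e'(z)^{k+1}$ vanish. By \cite{DLM}, this quotient is a direct sum of modules $L_\mu^*$ with $\mu\in\mc P_k$. The multiplicity of $L_\mu^*$ is $\dim L_\mu/t^{N_i}\g[t]L_\mu$. By Theorem \ref{main}, the class of the quotient in the Verlinde algebra is $(\sum\dim V_\mu\,[\mu])^{N_i}$. By \cite{TUY}, the dimension of the conformal coinvariants on $C$ depends only on the product of the classes.
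\end{proof}

\section{Failure in type $E$}\label{exc}

\begin{lemma}
Let $\g$ be of type $E_6$, $E_7$ or $E_8$, and let $\s=0$, $k=1$, $\lambda=0$. Then \eqref{ver} is false for $P=t^3$.
\end{lemma}
\begin{proof}
Suppose it is true. Then the module in Lemma \ref{free} is free, and so are its weight components. Recall that each non-zero weight space of $L$ is a free module of rank one over $S(t\mathfrak h[t])$, where $\mathfrak h$ is the Cartan subalgebra.

For $E_8$ the RHS of \eqref{ver} is $1$, whereas the degree one part of $L$ survives in the quotient.

For $E_7$ the zero weight space of \eqref{blocks} has dimension $1+3\cdot56=169$. The zero weight space of $L/t^3\g[t]L$ has dimensions $1,7,35,133$ in degrees $0,1,2,3$, and these add up to $176$.

For $E_6$, let $\varepsilon_1,\dots,\varepsilon_6$ be the weights of the vector representation of the subalgebra $\mathfrak{sl}_6$ orthogonal to $\theta$. Put $\beta=\frac32\theta+\varepsilon_1+\varepsilon_2+\varepsilon_3$. The component of weight $\beta$ is a cyclic $S(t\mathfrak h[t])\otimes\C[p]$ module, so it is the coordinate ring of a scheme $Z$. Being finite and flat over $\C^3$, this scheme is Cohen--Macaulay, and all its components dominate $\C^3$.

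The weights $\mu$ of the two $27$-dimensional modules satisfy $(\mu,\theta)\le1$, with equality exactly for $\mu=\frac12\theta\pm\varepsilon_a$. Thus $\beta$ arises in \eqref{blocks} in two ways up to order:
$$
\beta=\sum_{a\le3}(\tfrac12\theta+\varepsilon_a)=\sum_{a>3}(\tfrac12\theta-\varepsilon_a).
$$
So $Z$ has two three-dimensional components, parametrized by $(z_1,z_2,z_3)$ and $(z_4,z_5,z_6)$. At a common point, comparing $p_1$ and the eigenvalues of $\mathfrak h\otimes t$ gives $\sum\varepsilon_az_a=0$. That is, $z_1=\dots=z_6$. Hence the components meet along a line. This contradicts Hartshorne's theorem \cite{H} that a Cohen--Macaulay scheme is locally connected in codimension one.
\end{proof}

\section{The bosonic formula}\label{formula}
In this section we consider cases (C) and (A$'$), and take $F$ to be spanned by weight vectors. For $z$ in the maximal torus of $G$, set
$$
\chi^{(N)}_\lambda(q,z)=\on{Tr}_{L/\ga_{t^N}L}\,q^dz,
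$$
where $d$ is the degree operator. Let $x$ be a second element of the torus. Denote by $y_1,\dots,y_r$ the eigenvalues of $x$ on $E$, and by $y_{r+1},\dots,y_{r+m}$ the eigenvalues of $z$ on $F$. In case (C) the indices come in pairs $\{a,\bar a\}$ with $y_{\bar a}=y_a^{-1}$.

We sum over sequences $I_1,\dots,I_N$ of $r$-element subsets of $\{1,\dots,r+m\}$. In case (C) each subset must contain one index from each pair. Let $\nu_a^{j}$ be the number of $i\le j$ with $a\in I_i$. Define
\begin{equation}\label{DN}
D_N=\sum_{I_1,\dots,I_N}
\frac{q^{\frac k2\left(rN^2-\sum_a(\nu^N_a)^2\right)}\prod_a y_a^{-k\nu^N_a}}
{\prod_{j=1}^N\prod_{a\in I_j,\,b\notin I_j}\bigl(1-q^{\nu_a^{j-1}-\nu_b^{j-1}}y_a/y_b\bigr)} .
\end{equation}
In case (C) the pairs $(a,b)$ and $(\bar b,\bar a)$ give the same factor, and it is taken once.

\begin{theorem}\label{bosonic}
The sum $D_N$ is a Laurent polynomial, and
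$$
\chi^{(N)}_\lambda=\sum_{w,\beta}\det(w)\,
q^{(w(\lambda+\rho),\beta)+\frac12(k+h^\vee)(\beta,\beta)}\,
\on{CT}_x\bigl(x^{w(\lambda+\rho)-\rho+(k+h^\vee)\beta}D_N\bigr).
$$
Here $w$ runs over the Weyl group, $\beta$ runs over the coroot lattice, $\rho$ is the half sum of positive roots, and $\on{CT}_x$ is the constant term in $x$.
\end{theorem}
\begin{proof}
Let $M=\delta^{-k}H^0(Y,\mc L^k)\subset\C[X_0]$. By Lemma \ref{poles}, the map $\xi\mapsto\Phi_\xi$ sends $(L/\ga_{t^N}L)^*$ to $H^0$ of the complex $C^\bullet(M)$. Since the orbit of $o$ is dense, evaluation at $o$ is the inverse map. The action of $z$ goes to the action induced by $z|_F$.

The module $M$ is acyclic by the proof of Lemma \ref{filtration}. So $\chi^{(N)}_\lambda$ is the Euler characteristic of the dual complex, namely
$$
\on{CT}_x\Bigl(\prod_{\alpha>0}(1-x^{-\alpha})\prod_{j\ge1}\det(1-q^j\on{Ad}x)\,\on{ch}L\,\on{ch}M^*\Bigr).
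$$
By the Weyl--Kac formula, it remains to show that $\on{ch}M^*=D_N$.

The fixed points of $(q,x,z)$ in $Y$ are the chains in which $W_j$ is generated by the weight vectors of $E\oplus F$ multiplied by the powers $t^{\nu^j_a}$. The tangent weights at the $j$-th step are the monomials in the denominator of \eqref{DN}. If $\mc L$ is linearized so that $\delta$ is invariant, the weight of $\mc L^{-k}$ is the numerator. By Lemma \ref{tower} and the Kawamata--Viehweg theorem, $\mc L^k$ has no higher cohomology. The Atiyah--Bott fixed point formula now gives $\on{ch}M^*=D_N$.
\end{proof}

Write $(u)_\infty=\prod_{j\ge0}(1-q^ju)$ and $(q)_a=\prod_{j=1}^a(1-q^j)$.

\begin{corollary}
In case {\rm(A$'$)}, the character of $L/\s[t]L$ is given by the formula of Theorem \ref{bosonic} with $D_N$ replaced by
$$
\prod_{a\le n<b}\frac1{(y_a/y_b)_\infty},
$$
expanded in non-negative powers of the $y_a/y_b$.
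\end{corollary}
\begin{proof}
In each degree, $L/\ga_{t^N}L$ coincides with $L/\s[t]L$ for large $N$. So it suffices to show that every monomial $\prod_c(g_{l_c})_{a_cb_c}$ in the coefficients of $g=\sum g_lt^l$ belongs to $M$ for large $N$. The space $M$ contains all minors of the block triangular matrix $(g_{i-j})_{0\le i,j<N}$, since these are Pl\"ucker coordinates of $W_N$ divided by $\delta$. Choose the columns $(j_c,b_c)$ and the rows $(j_c+l_c,a_c)$, where $j_{c+1}>j_c+l_c$. The corresponding submatrix is triangular, and its determinant is the given monomial.
\end{proof}

For $n=2$ and highest weight $l$ we obtain the following formula for the character of the space $L^e_l=L/e[t]L$ studied in \cite{JMM}:
$$
\on{Tr}_{L^e_l}q^dz^{h_0}=\sum_{j\in\Z}q^{(k+2)j^2+(l+1)j}\bigl(c_{l+2(k+2)j}-c_{l+2+2(k+2)j}\bigr),
\qquad c_p=\sum_{\substack{a,b\ge0\\a-b=p}}\frac{z^{-a-b}}{(q)_a(q)_b}.
$$

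\end{document}
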